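\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\n}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Stein's theorem for Hermite expansions]
{A short proof of the noncommutative Stein theorem for Hermite expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of B.~Xu's noncommutative Stein theorem: for
$1<p<\infty$ and $\re\alpha>\frac13|\frac12-\frac1p|$, the Bochner-Riesz means
of the one-dimensional Hermite operator satisfy a maximal inequality on
operator-valued $L_p$, and converge in norm and bilaterally almost uniformly.
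No estimate of Hermite functions or of Bochner-Riesz kernels is assumed. The
index $1/6$ comes from the fact that the third derivative of the phase in
Mehler's formula has a fixed sign, and the $L_2$ inequality comes from the
Mellin transform. We also recover Xu's weak type $(1,1)$ inequality and, in a
larger range, the higher-dimensional theorems.
\end{abstract}

\maketitle

\section{Introduction}

Maximal inequalities for operator-valued functions are formulated in the
$\ell_\infty$-valued noncommutative $L_p$-spaces of Pisier \cite{P} and Junge
\cite{J}. In this framework Mei \cite{M} proved the Hardy-Littlewood maximal
theorem, and Chen, Xu and Yin \cite{CXY} carried Stein's theorem \cite{S58} on
Bochner-Riesz means over to quantum tori. The present paper concerns the
corresponding theorem for Hermite expansions, due to B.~Xu \cite{X}.

Let $H=-\Delta+|x|^2$ on $\R^d$, let $\Phi_\nu$ be the normalised Hermite
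functions, and let $P_n$ be the projection with kernel
$\sum_{|\nu|=n}\Phi_\nu(x)\Phi_\nu(y)$, which belongs to the eigenvalue $2n+d$.
For $R>0$ and $\re\alpha>0$ put
$$S_R^\alpha=\Big(1-\frac HR\Big)_+^\alpha
=\sum_{2n+d<R}\Big(1-\frac{2n+d}R\Big)^\alpha P_n .$$
For $d=1$, Askey and Wainger \cite{AW} showed that the partial sums converge in
$L_p$ only when $4/3<p<4$, and Thangavelu \cite{T1} showed that $1/6$ is the
critical index for the means $S_R^\alpha$. For $d\ge2$ the critical index is
$(d-1)/2$, see \cite{T2}.

Now let $\M$ be a von Neumann algebra with a normal semifinite faithful trace
$\tau$, and give $\n=L_\infty(\R^d)\overline\otimes\M$ the trace
$\varphi=\int\otimes\tau$. The noncommutative Stein theorem
\cite[Theorem 3.7 and Remark 3.8]{X} asserts that for $d=1$ and $1<p<\infty$,
\begin{equation}\label{stein}
\big\|{\sup_{R>0}}^+S_R^\alpha f\big\|_p\lesssim\|f\|_p
\quad\text{for all } f\in L_p(\n),\quad\text{if }
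\re\alpha>\frac13\Big|\frac12-\frac1p\Big|,
\end{equation}
and that $S_R^\alpha f\to f$ in norm and bilaterally almost uniformly. The proof
in \cite{X} starts from Thangavelu's pointwise bound for the kernel of
$S_R^\alpha$, the main estimate of \cite{T1}, which is quoted without proof. It
continues with a fractional integration formula, a two-stage square function
argument in $L_2$ using the duality with $L_2(\n;\ell_1)$, and interpolation of
an analytic family.

Our purpose is to prove this theorem (Theorem \ref{main}) without any of these
ingredients. We cut $S_R^\alpha$ into dyadic pieces $s^{-\alpha}T_{s,R}$ with
$s=1,2,4,\dots$, and prove two facts. First, the family $(T_{s,R})_{R>0}$ is
dominated by $s^{1/6}$ times Hardy-Littlewood averages (Lemma \ref{kernel}).
Second, its maximal norm on $L_2$ is bounded independently of $s$
(Lemma \ref{ltwo}). Interpolating and summing a geometric series gives
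\eqref{stein}.

The first fact is the one that replaces Thangavelu's bound. In the variables
$a=(x-y)/2$ and $b=(x+y)/2$, the kernel of $e^{it(R-H)}$ has the phase
$$\theta(t)=Rt+a^2\cot t-b^2\tan t .$$
Since $\csc^2t$ and $\sec^2t$ are both convex, the two terms of $\theta'''$ have
the same sign. Thus van der Corput's lemma applies for all $x\ne y$ at once. We
never locate a stationary point, and the turning points $\pm\sqrt R$ need no
separate treatment.

Several of the tools come from earlier work. Treating Riesz kernels as
oscillatory integrals through Mehler's formula is Thangavelu's method
\cite{T1,T2}. The dyadic pieces, their representation by the propagator and the
symmetries \eqref{sym} are used by Lee and Ryu \cite{LR}. Both of these
approaches analyse the stationary points of the phase, which is the step avoided
here. The second fact is an instance of Cowling's Mellin transform argument
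\cite{C}, which is applied to scalar Bochner-Riesz means in
\cite[Section 3]{CLSY} and to noncommutative semigroups in \cite{JW}. The use of
the heat kernel at complex time in Section 4 is also standard, see \cite{DOS}
and \cite[Section 3]{CLSY}.

Section 2 lists the general results that we quote. Section 3 proves
Theorem \ref{main}, together with the weak type $(1,1)$ inequality. Section 4,
which is not needed for Theorem \ref{main}, treats $d\ge2$. Together these
sections give all the theorems on Bochner-Riesz means in \cite{X}, namely
Theorems 3.3, 3.6, 3.7, 3.9 and 3.10. The multiplier theorems in the second part
of \cite{X} are a separate matter and are not considered.

\textbf{Notation:} $X\lesssim Y$ means $X\le CY$, where $C$ may depend on $d$,
on the exponents and on the fixed bump function $F$ of Section 3, but never on
$s$, $R$, $x$, $y$, $f$ or $\M$.

\section{Preliminaries}

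\subsection{Noncommutative maximal inequalities}
For $1\le p\le\infty$ and a family $(f_R)_{R\in I}$ in $L_p(\n)$, set
$$\big\|{\sup_{R\in I}}^+f_R\big\|_p
=\inf\Big\{\|c\|_{2p}\,\sup_{R}\|h_R\|_\infty\,\|c'\|_{2p}:\
f_R=c\,h_R\,c'\text{ for all }R\in I\Big\}.$$
This is the norm of the Banach space $L_p(\n;\ell_\infty(I))$. It is at least
$\sup_R\|f_R\|_p$, with equality for $p=\infty$. We use three standard
properties.
\begin{itemize}
\item[(a)] If $-c\le f_R\le c$ for all $R$, then the norm is at most $\|c\|_p$
\cite[Remark 4.1]{CXY}.
\item[(b)] The norm is the supremum of the norms of the finite subfamilies
\cite[Proposition 2.1]{JX}.
\item[(c)] The spaces $L_p(\n;\ell_\infty)$, $1\le p\le\infty$, form a complex
interpolation scale, as the spaces $L_p(\n)$ do \cite[Proposition 2.5]{JX}.
\end{itemize}

A family $(T_R)$ of linear maps is of \emph{strong type} $(p,p)$ with constant
$A$ if $\|\sup_R^+T_Rf\|_p\le A\|f\|_p$. For $p<\infty$ it is of \emph{weak
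type} $(p,p)$ with constant $A$ if for all $f\in L_p(\n)$ and $\lambda>0$ there
is a projection $e\in\n$ with
$$\sup_R\|e(T_Rf)e\|_\infty\le\lambda,\qquad
\varphi(1-e)\le (A\|f\|_p/\lambda)^p.$$
Strong type implies weak type. Indeed, write $T_Rf=c\,h_R\,c'$ with
$\|h_R\|_\infty\le1$ and $\|c\|_{2p}=\|c'\|_{2p}$ nearly minimal, take
$e=\chi_{[0,\lambda]}(cc^*)\wedge\chi_{[0,\lambda]}(c'^*c')$, and use
Chebyshev's inequality.

Let $M_rg(x)$ be the average of $g$ over the ball $B(x,r)$, and let $g\ge0$.
Mei's maximal theorem (\cite[Chapter 3]{M}, see also \cite[Section 4]{CXY})
states the following. If $1<p\le\infty$, there is $c\ge0$ with $M_rg\le c$ for
all $r$ and $\|c\|_p\lesssim\|g\|_p$. For every $\lambda>0$ there is a
projection $e$ with $e(M_rg)e\le\lambda$ for all $r$ and
$\varphi(1-e)\lesssim\|g\|_1/\lambda$.

We call a scalar kernel $K$ \emph{$A$-dominated} if
$$|K(x,y)|\le A\big(\kappa(x-y)+\kappa(x+y)\big)$$
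for some radial, radially nonincreasing $\kappa\ge0$ with $\int\kappa\le1$. The
constants $A$ add when kernels are added.

\begin{lem}\label{dom}
If each $T_R$ has an $A$-dominated kernel, then $\|T_Rf\|_1\le2A\|f\|_1$, and
$(T_R)$ is of weak type $(1,1)$ and of strong type $(p,p)$ for $1<p\le\infty$,
with constants $\lesssim A$.
\end{lem}

\begin{proof}
The first claim follows from Fubini's theorem. For the others, linearity lets us
assume that the kernels are real and that $f\ge0$. With $g(x)=f(x)+f(-x)$ we
have $-A\,\kappa_R*g\le T_Rf\le A\,\kappa_R*g$. The level sets of $\kappa_R$ are
balls, so $\kappa_R*g=\int M_rg\,d\mu_R(r)$ for a positive measure $\mu_R$ of
mass at most $1$. Hence the majorant and the projection given by Mei's theorem
for $g$ also serve for all the $\kappa_R*g$.
\end{proof}

\subsection{Almost uniform convergence}
We say that $f_R\to f$ \emph{bilaterally almost uniformly} (b.a.u.) if for each
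$\varepsilon>0$ there is a projection $e\in\n$ with
$\varphi(1-e)\le\varepsilon$ and $\|e(f_R-f)e\|_\infty\to0$. The next lemma is
the usual Banach principle.

\begin{lem}\label{banach}
Let $1\le p<\infty$ and $f\in L_p(\n)$, and let $R\to\infty$. If the
$S_R^\alpha$ are uniformly bounded on $L_p(\n)$, then
$\|S_R^\alpha f-f\|_p\to0$. If $(S_R^\alpha)$ is of weak type $(p,p)$, then
$S_R^\alpha f\to f$ b.a.u.
\end{lem}

\begin{proof}
The span $D$ of the functions $\Phi_\nu\otimes m$, $m\in L_1(\M)\cap\M$, is
dense in $L_p(\n)$. For $g\in D$ the expansion is finite, so
$S_R^\alpha g\to g$ in both $L_p(\n)$ and $L_\infty(\n)$. This gives the first
claim. In the second case $(S_R^\alpha-I)$ is also of weak type $(p,p)$, by
Chebyshev's inequality. So there are $g_k\in D$ and projections $e_k$, $k\ge1$,
with
$$\varphi(1-e_k)\le2^{-k}\varepsilon,\qquad
\sup_R\big\|e_k\big((S_R^\alpha-I)(f-g_k)\big)e_k\big\|_\infty\le1/k .$$
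Then $e=\bigwedge_ke_k$ satisfies $\varphi(1-e)\le\varepsilon$ and
$\limsup_R\|e(S_R^\alpha f-f)e\|_\infty\le1/k$ for every $k$.
\end{proof}

\subsection{Mehler's formula and van der Corput's lemma}
Put $a=(x-y)/2$ and $b=(x+y)/2$. For $\re z>0$, Mehler's formula
\cite[Chapter 1]{T3} gives the kernel of $e^{-zH}$ as
\begin{equation}\label{mehler}
k_z(x,y)=\sum_\nu e^{-z(2|\nu|+d)}\Phi_\nu(x)\Phi_\nu(y)
=\frac{\exp(-|a|^2\coth z-|b|^2\tanh z)}{(2\pi\sinh2z)^{d/2}} .
\end{equation}
The series converges absolutely. For $z=\delta+iu$ we have $\re\tanh z>0$ and
\begin{equation}\label{hyp}
\re\coth z=\frac{\sinh2\delta}{2(\sinh^2\delta+\sin^2u)},\qquad
|\sinh2z|^2=\sinh^22\delta+\sin^22u .
\end{equation}

Van der Corput's lemma \cite[Chapter VIII, Proposition 2]{S93} states that if
$\theta$ is real and smooth on an interval $I$ and $|\theta^{(k)}|\ge\mu>0$
there, with $\theta'$ monotone when $k=1$, then
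$|\int_Ie^{i\theta}|\le C_k\mu^{-1/k}$. We need $k=1$ and $k=3$.

\section{Bochner-Riesz means in dimension one}

Choose a smooth $\eta$ supported in $[1/2,2]$ with
$\sum_{j\in\Z}\eta(2^jr)=1$ for $r>0$, and put $F(r)=r^\alpha\eta(r)$. Then
$r_+^\alpha=\sum_{j\ge0}2^{-j\alpha}F(2^jr)$ for $r\le1$. Hence, in any
dimension,
\begin{equation}\label{dyadic}
S_R^\alpha=\sum_{s=1,2,4,\dots}s^{-\alpha}\,T_{s,R},\qquad
T_{s,R}=F\big(s(1-H/R)\big),
\end{equation}
and the sum is finite for each $R$. We write $K_{s,R}$ for the kernel of
$T_{s,R}$. The lemmas below use only that $F$ is smooth and supported in
$[1/2,2]$.

\subsection{Kernel estimates}
Let $d=1$. For $t\notin\frac\pi2\Z$ the limit
$k_{it}=\lim_{\delta\downarrow0}k_{\delta+it}$ exists by \eqref{mehler}, and
$|k_{\delta+it}|\le|\sin2t|^{-1/2}$ by \eqref{hyp}. The series in
\eqref{mehler} and the parity of the Hermite functions give
\begin{equation}\label{sym}
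k_{-it}(x,y)=\overline{k_{it}(x,y)},\qquad
k_{i(t+\pi/2)}(x,y)=-i\,k_{it}(x,-y).
\end{equation}
Define
$$G(u)=\int_0^ue^{iRt}k_{it}(x,y)\,dt,\qquad
\omega(r)=\min\{|r|^{-2/3},|r|^{-2}\},\qquad
\omega_\ell(r)=\frac1\ell\,\omega\Big(\frac r\ell\Big).$$
The function $\omega$ is even, decreasing in $|r|$ and integrable.

\begin{lem}\label{osc}
Let $R>0$ and $u\ne0$. Put $v=\min\{|u|,\pi/4\}$ and
$\ell=\ell(R,u)=(v+2Rv^2)^{1/2}$. Then
$$|G(u)|\lesssim|u|\,(1+R|u|)^{1/6}
\big(\omega_\ell(x-y)+\omega_\ell(x+y)\big).$$
\end{lem}

\begin{proof}
We may assume $x\ne\pm y$. On $(0,v]$ we have
$e^{iRt}k_{it}=(2\pi i\sin2t)^{-1/2}e^{i\theta(t)}$ with
$\theta(t)=Rt+a^2\cot t-b^2\tan t$. Differentiating,
\begin{align*}
-\theta'(t)&=a^2\csc^2t+b^2\sec^2t-R\ \ge\ a^2t^{-2}-R,\\
-\theta'''(t)&=a^2(6\csc^4t-4\csc^2t)+b^2(6\sec^4t-4\sec^2t)\ \ge\ 2a^2t^{-4}.
\end{align*}
Let $E(t)=\int_0^te^{i\theta}$ for $0<t\le v$. The second line and van der
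Corput's lemma with $k=3$ give
$$|E(t)|\lesssim t^{4/3}|a|^{-2/3}.$$
If $|a|\ge\ell$, then $R\le a^2/(2t^2)$, so $|\theta'|\ge a^2/(2t^2)$ on
$(0,t]$. Also $\theta'$ is concave, so it has at most two intervals of
monotonicity. The case $k=1$ and the inequality $t\le\ell^2$ give
$$|E(t)|\lesssim t^2a^{-2}\le t^{4/3}\ell^{4/3}a^{-2}.$$
Thus $|E(t)|\lesssim t^{4/3}\ell^{1/3}\omega_\ell(a)$ for every $a$. The
amplitude $(\sin2t)^{-1/2}$ is $O(t^{-1/2})$ and its derivative is
$O(t^{-3/2})$, so one integration by parts yields
\begin{equation}\label{short}
|G(w)|\lesssim v^{5/6}\ell^{1/3}\omega_\ell(a)
\lesssim v\,(1+Rv)^{1/6}\,\omega_\ell(x-y)
\end{equation}
for $0<w\le v$. By \eqref{sym} this also holds for $-v\le w<0$, which proves the
lemma when $|u|\le\pi/4$.

If $|u|>\pi/4$, cut the interval of integration at the multiples of $\pi/4$.
There are $O(|u|)$ pieces, and a translation by a multiple of $\pi/2$ moves each
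of them into $[-\pi/4,\pi/4]=[-v,v]$. By \eqref{sym}, each contributes at most a
constant times the right side of \eqref{short}, possibly with $-y$ in place of
$y$.
\end{proof}

\begin{lem}\label{kernel}
For $s\ge1$ and $R>0$, the kernel $K_{s,R}$ is $Cs^{1/6}$-dominated, with $C$
depending only on $F$.
\end{lem}

\begin{proof}
Write $F(r)=\int\psi(t)e^{itr}dt$ with $\psi$ a Schwartz function. By
\eqref{mehler}, the finite rank operator $T_{s,R}e^{-\delta H}$ has the kernel
$\int\psi(t)e^{ist}k_{\delta+ist/R}\,dt$. Letting $\delta\downarrow0$ by
dominated convergence and then integrating by parts, we get
$$K_{s,R}(x,y)=\int_\R\psi(t)e^{ist}k_{ist/R}(x,y)\,dt
=-\frac Rs\int_\R\psi'(t)\,G\Big(\frac{st}R\Big)\,dt .$$
By Lemma \ref{osc},
$|K_{s,R}(x,y)|\lesssim s^{1/6}(\kappa(x-y)+\kappa(x+y))$, where
$$\kappa(r)=\int_\R|\psi'(t)|\,|t|\,(1+|t|)^{1/6}\,
\omega_{\ell(R,\,st/R)}(r)\,dt .$$
This function is even and nonincreasing in $|r|$, and its integral does not
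depend on $s$ or $R$.
\end{proof}

\subsection{Maximal inequalities and convergence}
The kernel estimate already settles the case $\re\alpha>1/6$.

\begin{thm}\label{weak}
Let $d=1$ and $\re\alpha>1/6$. Then $(S_R^\alpha)_{R>0}$ is of weak type $(1,1)$
and of strong type $(p,p)$ for $1<p\le\infty$. If $1\le p<\infty$ and
$f\in L_p(\n)$, then $S_R^\alpha f\to f$ in $L_p(\n)$ and b.a.u.
\end{thm}

\begin{proof}
By \eqref{dyadic} and Lemma \ref{kernel}, the kernel of $S_R^\alpha$ is
$A$-dominated with $A=C\sum_{j\ge0}2^{j(1/6-\re\alpha)}<\infty$. Apply Lemmas
\ref{dom} and \ref{banach}.
\end{proof}

For smaller $\alpha$ we need one more estimate, which holds in every dimension.

\begin{lem}\label{ltwo}
For $s\ge4$ and $f\in L_2(\n)$, we have
$\|\sup_{R>0}^+T_{s,R}f\|_2\lesssim\|f\|_2$.
\end{lem}

\begin{proof}
The function $g(r)=F(s(1-e^r))$ is supported in a subinterval of $[-\log2,0]$ of
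length $O(1/s)$, and satisfies $|g|\lesssim1$ and $|g''|\lesssim s^2$. Hence
$g(r)=\int\beta(u)e^{iur}du$ with $|\beta(u)|\lesssim\min\{s^{-1},su^{-2}\}$, so
that $\|\beta\|_1\lesssim1$. By the spectral theorem,
$$T_{s,R}f=\int_\R\beta(u)\,R^{-iu}H^{iu}f\,du .$$
If $h\in L_2(\n)$ has the polar decomposition $h=w|h|$, the factorization
$R^{-iu}h=(w|h|^{1/2})\,R^{-iu}\,|h|^{1/2}$ shows that
$\|\sup_R^+R^{-iu}h\|_2\le\|h\|_2$. Take $h=H^{iu}f$, whose norm is $\|f\|_2$.
For every finite set $J\subset(0,\infty)$ the triangle inequality gives
$\|\sup_{R\in J}^+T_{s,R}f\|_2\le\|\beta\|_1\|f\|_2$, and (b) finishes the
proof.
\end{proof}

We come to the noncommutative Stein theorem.

\begin{thm}\label{main}
Let $d=1$, $1<p<\infty$, and let $\alpha\in\C$ satisfy
$\re\alpha>\frac13|\frac12-\frac1p|$. Then for every $f\in L_p(\n)$:
\begin{enumerate}
\item[(i)] $\|\sup_{R>0}^+S_R^\alpha f\|_p\le C_{p,\alpha}\|f\|_p$;
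\item[(ii)] $\|S_R^\alpha f-f\|_p\to0$ as $R\to\infty$;
\item[(iii)] $S_R^\alpha f\to f$ b.a.u.\ as $R\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix a finite set $J\subset(0,\infty)$ and a dyadic $s\ge1$. Consider the linear
map $f\mapsto(T_{s,R}f)_{R\in J}$ from $L_q(\n)$ to $L_q(\n;\ell_\infty(J))$. By
Lemmas \ref{dom} and \ref{kernel}, its norm is $\lesssim s^{1/6}$ for each
$1<q\le\infty$. For $q=2$ its norm is $\lesssim1$, by Lemma \ref{ltwo} if
$s\ge4$ and by the preceding bound if $s=1,2$.

Take $q=\infty$ if $p\ge2$, and $q\in(1,p)$ if $p<2$. Define $\vartheta\in[0,1)$
by $\frac1p=\frac{1-\vartheta}2+\frac\vartheta q$. Then
$\vartheta=2|\frac12-\frac1p|$ in the first case, and
$\vartheta\to2|\frac12-\frac1p|$ as $q\downarrow1$ in the second. So we can
arrange that $\vartheta/6<\re\alpha$. By (c), the map has norm
$\lesssim s^{\vartheta/6}$ on $L_p(\n)$, and \eqref{dyadic} gives
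$$\big\|{\sup_{R\in J}}^+S_R^\alpha f\big\|_p
\lesssim\sum_{j\ge0}2^{j(\vartheta/6-\re\alpha)}\|f\|_p\lesssim\|f\|_p$$
uniformly in $J$. By (b) this is (i). Parts (ii) and (iii) follow from (i) and
Lemma \ref{banach}.
\end{proof}

\section{Bochner-Riesz means in higher dimensions}

For $d\ge2$ the size of the Mehler kernel is enough, and no oscillatory integral
has to be estimated. Note that $T_{s,R}=0$ if $R<1$.

\begin{lem}\label{high}
Let $d\ge2$, $s,R\ge1$ and $\sigma=\min\{s,R\}$. For all $N>0$ and
$\varepsilon>0$,
\begin{gather}
|K_{s,R}(x,y)|\lesssim\frac{\log2\sigma}\sigma\,R^{d/2}
\Big(1+\frac{\sqrt R\,|x-y|}\sigma\Big)^{-N},\label{point}\\
\int_{\R^d}|K_{s,R}(x,y)|\,dy\lesssim s^{\frac{d-1}2+\varepsilon}.\label{lone}
\end{gather}
\end{lem}

\begin{proof}
Write $e^{1-r/s}F(r)=\int\psi_s(t)e^{itr}dt$. The functions $\psi_s$ are
Schwartz, uniformly in $s\ge1$, and
$$K_{s,R}(x,y)=\int_\R\psi_s(t)e^{ist}k_{(1+ist)/R}(x,y)\,dt .$$
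Put $z=(1+ist)/R$ and
$w(t)=\big(1+\operatorname{dist}(st,\frac{\pi R}2\Z)\big)^{-1}\le1$. From
\eqref{hyp},
$$|\sinh2z|^{-1}\lesssim Rw(t),\qquad
\re\coth z\gtrsim\frac R{1+\min\{s^2t^2,R^2\}}
\gtrsim\frac R{\sigma^2(1+|t|)^2}.$$
Since $w^{d/2}\le w$, formula \eqref{mehler} gives
$$|k_z(x,y)|\lesssim R^{d/2}w(t)\,(1+|t|)^N
\big(1+\sqrt R\,|x-y|/\sigma\big)^{-N}.$$
An interval of length $1$ meets $O(1+s/R)$ periods of $w$, and its part in each
period contributes $O(s^{-1}\log2\sigma)$ to $\int w$. So the integral of $w$
over such an interval is $O(\sigma^{-1}\log2\sigma)$. With the rapid decay of
$\psi_s$, this proves \eqref{point}.

By orthogonality, $\int|K_{s,R}(x,y)|^2dy$ is the value at $(x,x)$ of the kernel
built from $|F|^2$ in place of $F$. By \eqref{point} it is
$\lesssim R^{d/2}\sigma^{-1}\log2\sigma$. Let $\gamma=\varepsilon/d$. By the
Cauchy-Schwarz inequality, the ball $|x-y|\le\sigma^{1+\gamma}R^{-1/2}$
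contributes
$\lesssim(\sigma^{d-1+\varepsilon}\log2\sigma)^{1/2}
\lesssim s^{(d-1)/2+\varepsilon}$
to \eqref{lone}. By \eqref{point}, its complement contributes
$\lesssim\sigma^{d-1-\gamma(N-d)}\log2\sigma$, which is bounded if $N$ is large.
\end{proof}

In \cite{X} the following conclusions are obtained for orders above $(d-1)/2$,
with $p>2$ in (ii).

\begin{thm}\label{higher}
Let $d\ge2$, $1\le p<\infty$, $\re\alpha>(d-1)|\frac12-\frac1p|$ and
$f\in L_p(\n)$.
\begin{enumerate}
\item[(i)] $\|S_R^\alpha f-f\|_p\to0$ as $R\to\infty$.
\item[(ii)] If $p\ge2$, then $\|\sup_{R>0}^+S_R^\alpha f\|_p\lesssim\|f\|_p$ and
$S_R^\alpha f\to f$ b.a.u.
\end{enumerate}
\end{thm}

\begin{proof}
Since $K_{s,R}$ is symmetric, \eqref{lone} shows that $T_{s,R}$ has norm
$\lesssim s^{(d-1)/2+\varepsilon}$ on $L_1(\n)$ and on $L_\infty(\n)$. On
$L_2(\n)$ its norm is at most $\|F\|_\infty$. By interpolation its norm on
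$L_p(\n)$ is $\lesssim s^{(d-1)|1/2-1/p|+\varepsilon}$. For small $\varepsilon$
we can sum in \eqref{dyadic}, and Lemma \ref{banach} gives (i).

The bound on $L_\infty(\n)$ says that $(T_{s,R})_R$ is of strong type
$(\infty,\infty)$ with constant $\lesssim s^{(d-1)/2+\varepsilon}$. This family
is of strong type $(2,2)$ with constant $\lesssim1$, by Lemma \ref{ltwo} if
$s\ge4$, and by \eqref{point} with $N=d+1$ and Lemma \ref{dom} if $s=1,2$.
Interpolating and summing as in the proof of Theorem \ref{main} gives the
maximal inequality in (ii), and Lemma \ref{banach} gives the convergence.
\end{proof}

\end{document}
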